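# Shortest Langreth rules for arbitrary many-particle diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Langreth rule expresses a real-time component of a contour diagram through real-time components of the functions from which the diagram is built. The contour calculus of Hyrkäs, Karlsson and van Leeuwen reduces the derivation of such a rule to retarded compositions of a product, which must then be worked out case by case. We evaluate these compositions in closed form, for any number of functions with any number of arguments, on the Keldysh contour with or without a vertical track. The formula covers all multi-retarded compositions, and also the generalized retarded functions of Araki and Ruelle. It has one term, with coefficient $+1$, for each spanning forest of a certain kind. We prove that no rule written in retarded compositions, nested and generalized ones included, has fewer terms. As applications we give shortest rules for the Bethe–Salpeter equation and for the Hedin equation for the vertex function.

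## 1. Introduction

Perturbation theory for a many-particle system out of equilibrium is most compactly written on a time contour, whereas calculations are done with functions of real times. For convolutions and products of two-point functions, the passage between the two is given by the Langreth rules [1]. Vertex corrections and two-particle equations are not of this form.

Danielewicz [2] showed that contour integrals of a general multi-argument function can be written in terms of retarded functions. Hyrkäs, Karlsson and van Leeuwen [3] extended this representation to the contour with a Matsubara branch, and later used it to derive cutting rules at finite temperature [4]. Their general formula treats the integrand as a single function. To obtain a Langreth rule one must still distribute each retarded composition over the factors of the integrand. Ref. [3] gives diagrammatic moves that help with this step, but already the triangle is handled there by direct expansion, and the Bethe–Salpeter equation and the Hedin equation for the vertex are left as further applications. Generalized Langreth rules have also been proposed by Kantorovich [5], with whose text we have not been able to make a detailed comparison.

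Closed formulas are known in two special situations. For a diagram that falls apart at a single vertex, Epstein [6] proved that every generalized retarded function factorizes, which settles diagrams without loops. For diagrams with loops that consist of two-point propagators, sums over spanning trees occur in the Yang–Feldman expansion [7], in Gaudin's method for Matsubara sums [8], in Caron-Huot's analysis of response functions [9], in loop–tree duality [10, 11, 12] and in recent work on cosmological correlators [13]. We claim no novelty for the appearance of spanning trees in that case.

This paper has two results. The first is a closed Langreth rule, Eq. (17), for diagrams that have both arbitrary loops and arbitrary $n$-point functions. The general formula of Ref. [3] is its special case with one factor and ordinary retarded sets. The second, Eq. (20), is that this rule is a shortest one, for every diagram and every composition. To our knowledge both results are new, the second even for diagrams of two-point functions. The rule orders the retarded sets by means of a generic displacement. This device comes from the work of Fulton and Sturmfels [14] and from the study of diagonals of permutahedra [15], where our trees appear in the case that all factors have the same arguments.

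Section 2 recalls the contour calculus, and Section 3 extends it to generalized retarded compositions. Section 4 derives the rule, and Section 5 proves that it cannot be shortened. Section 6 contains the applications and Section 7 our conclusions. Two short combinatorial arguments are placed in the appendices.

## 2. Theoretical Background and Motivation

### 2.1 Keldysh components and contour integrals

We work in the setting of Ref. [3]. The extended contour $\gamma'$ runs from $t_0$ to $\infty$, returns to $t_0$, and continues along the Matsubara branch to $t_0-i$.

A *word* on a finite set of labels is an ordering of that set. A Keldysh function $\mathscr O$ is specified by its components $O^{M(\mathcal M)\,w}$. Such a component is the value of $\mathscr O$ when the arguments in $\mathcal M$ lie on the Matsubara branch and the others have the contour order $w$, with the latest on the left. As in Ref. [3], each component is defined for all values of the times. We take the components to be measurable and locally bounded, and otherwise arbitrary.

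Labels in a superscript always refer to the arguments that carry those labels. Superscripts are extended linearly to combinations of words, whose coefficients may be step functions, and words are multiplied by concatenation. Real times are taken pairwise distinct throughout. The symbol $\Theta_{ab\cdots c}$ equals one if $t_a>t_b>\dots>t_c$ and zero otherwise.

The retarded set with top argument $h$ is

$$
R(h,\mathcal H)=\sum_{i_1\cdots i_n}\Theta_{hi_1\cdots i_n}\,[\cdots[[h,i_1],i_2],\dots,i_n],\qquad R(h,\emptyset)=h, \tag{1}
$$

where the sum is over the words on $\mathcal H$. For a two-point function $\mathscr A_{ab}$, the superscripts $ab$, $ba$, $R(a,b)$, $R(b,a)$, $M(a)b$, $M(b)a$ and $M(ab)$ are abbreviated to $>$, $<$, $R$, $A$, $\lceil$, $\rceil$ and $M$.

Let the labels $\mathcal N=\mathcal E\sqcup\mathcal I$ be divided into external and internal ones, and let

$$
\mathscr O(z_{\mathcal E})=\int_{\gamma'}dz_{\mathcal I}\,\bar{\mathscr O}(z_{\mathcal N}). \tag{2}
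$$

The general formula of Ref. [3, Section 5.2] states that

$$
O^{M(\mathcal E_0)R(h_1,\mathcal H_1)\cdots R(h_k,\mathcal H_k)}
=\sum_{\mathcal I=\mathcal I_0\sqcup\dots\sqcup\mathcal I_k}\int dt_{\mathcal I}\,
\bar O^{M(\mathcal E_0\cup\mathcal I_0)R(h_1,\mathcal H_1\cup\mathcal I_1)\cdots R(h_k,\mathcal H_k\cup\mathcal I_k)}. \tag{3}
$$

Every external label occurs once on the left, and the sets $\mathcal I_j$ may be empty. The integral means $-i\int_0^1dt$ for a label in $\mathcal I_0$ and $\int_{t_0}^\infty dt$ for the others. On the Keldysh contour one keeps only $\mathcal E_0=\mathcal I_0=\emptyset$, here and in all later formulas.

Equation (3) is obtained by giving each external argument its own loop of the contour. This also fixes the components in those orders that a single loop cannot realize. Our proofs use Eq. (3) only with all $\mathcal H_j$ empty.

### 2.2 Diagrams and Langreth rules

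A *diagram* is an integrand of the form

$$
\bar{\mathscr O}(z_{\mathcal N})=\prod_{\alpha=1}^m\mathscr O_\alpha(z_{\mathcal N_\alpha}),\qquad \bigcup_\alpha\mathcal N_\alpha=\mathcal N. \tag{4}
$$

We call the labels *vertices*, the factors *sub-functions*, and the pairs $(v,\alpha)$ with $v\in\mathcal N_\alpha$ *legs*. A contour order of all vertices fixes the order within each sub-function, so that

$$
\bar O^{M(\mathcal M)\,w}=\prod_\alpha O_\alpha^{M(\mathcal M\cap\mathcal N_\alpha)\;w|_{\mathcal N_\alpha}}. \tag{5}
$$

Here $w|_S$ is the word $w$ with the labels outside $S$ deleted. We record this operation as a linear map,

$$
\Delta w=w|_{\mathcal N_1}\otimes\dots\otimes w|_{\mathcal N_m}. \tag{6}
$$

Tensors are multiplied factor by factor, and $\Delta(ww')=\Delta w\,\Delta w'$ for words on disjoint sets.

Inserting Eq. (5) into Eq. (3) does not yet give a Langreth rule, because the step functions in Eq. (1) tie together the times of different sub-functions. They have to be absorbed into retarded compositions of the separate factors. For the triangle, the outcome found in Ref. [3] is

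$$
[\mathscr A_{ab}\mathscr B_{ac}\mathscr C_{bc}]^{R(a,bc)}=A^RB^RC^<+A^RB^>C^R+A^<B^RC^A. \tag{7}
$$

The retarded and advanced lines run through the three spanning trees of the triangle. For a general diagram we need to know what replaces these trees, and what decides between $>$ and $<$.

## 3. Properties of Generalized Retarded Compositions

### 3.1 Definition and elementary properties

The general rule is easiest to prove for a larger class of compositions, introduced by Araki and Ruelle [16, 17]. The properties in this section are classical (see also Refs. [6, 18]), but we prove them in the form that we need.

A *weight* on a nonempty set $U$ is a real vector $\varepsilon=(\varepsilon_v)_{v\in U}$ with zero sum. We write $\varepsilon(S)=\sum_{v\in S}\varepsilon_v$. Each division of $U$ into two nonempty sets $S$ and $T$ defines a hyperplane $\varepsilon(S)=0$ in the space of weights, called a *wall*. Different divisions give different walls. A weight is *generic* if it lies on no wall. For a generic weight and $|U|=n$ we define

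$$
D(U,\varepsilon)=\sum_{w=w_1\cdots w_n}\ \prod_{j=1}^{n-1}\Big[\Theta_{w_jw_{j+1}}-\Theta\big(-\varepsilon_{w_1}-\dots-\varepsilon_{w_j}\big)\Big]\;w, \tag{8}
$$

where the sum is over the words on $U$. Thus the link between $w_j$ and $w_{j+1}$ contributes $\Theta_{w_jw_{j+1}}$ if the total weight to its left is positive, and $-\Theta_{w_{j+1}w_j}$ if it is negative. For example, $D(\{a\},0)=a$, and $D(\{a,b\},\varepsilon)=\Theta_{ab}[a,b]$ when $\varepsilon_a>0$.

We need three properties.

**(i) Ordinary retarded sets.** We have

$$
D(U,\varepsilon)=R(h,U\setminus\{h\})\qquad\text{if }\varepsilon_v<0\text{ for all }v\ne h. \tag{9}
$$

Indeed, a partial sum in Eq. (8) is then positive exactly when it includes $h$. A word therefore contributes exactly when its times increase up to $h$ and decrease after $h$, and it carries one minus sign for each label to the left of $h$. Equation (1) gives the same words and signs. It takes the labels in order of decreasing time, and places each at the right end with a plus sign or at the left end with a minus sign.

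**(ii) Support.** With $\varepsilon\cdot t=\sum_v\varepsilon_vt_v$,

$$
D(U,\varepsilon)=0\qquad\text{if }\varepsilon\cdot t<0. \tag{10}
$$

To see this, write $\varepsilon\cdot t=\sum_j(\varepsilon_{w_1}+\dots+\varepsilon_{w_j})(t_{w_j}-t_{w_{j+1}})$. If the coefficient of $w$ is non-zero, every term of this sum is positive.

**(iii) Crossing a wall.** Let $\varepsilon^0$ lie on the wall of $U=S\sqcup T$ and on no other. Let $\varepsilon^\pm$ be nearby generic weights with $\pm\varepsilon^\pm(S)>0$. The restrictions of $\varepsilon^0$ to $S$ and $T$ are generic weights, and

$$
D(U,\varepsilon^+)-D(U,\varepsilon^-)=\big[D(S,\varepsilon^0),D(T,\varepsilon^0)\big]. \tag{11}
$$

This is Ruelle's identity. The only words whose coefficients change are those that list all of $S$ first or all of $T$ first. The factor at the junction changes by $+1$ in the first case and by $-1$ in the second. The other factors are those of $D(S,\varepsilon^0)$ and $D(T,\varepsilon^0)$.

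### 3.2 Integrals over the extended contour

Let $\varepsilon$ be a generic weight on a set $E$ of external labels, and let $J\subset\mathcal I$. We extend $\varepsilon$ to a weight $\hat\varepsilon$ on $E\cup J$ by giving each label of $J$ the weight $-\eta$ and adding $\eta|J|$ to one fixed label of $E$. Here $\eta>0$ is sufficiently small.

Let $S$ be a nonempty proper subset of $E\cup J$. Then $\hat\varepsilon(S)$ is negative if $S\cap E=\emptyset$, positive if $S\supset E$, and otherwise has the sign of $\varepsilon(S\cap E)$. In particular $\hat\varepsilon$ is generic.

Now let $\mathcal E=\mathcal E_0\sqcup\dots\sqcup\mathcal E_k$, where for $j\ge1$ the set $\mathcal E_j$ is nonempty and carries a generic weight $\varepsilon_j$. Equation (3) extends to

$$
O^{M(\mathcal E_0)D(\mathcal E_1,\varepsilon_1)\cdots D(\mathcal E_k,\varepsilon_k)}
=\sum_{\mathcal I=\mathcal I_0\sqcup\dots\sqcup\mathcal I_k}\int dt_{\mathcal I}\,
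\bar O^{M(U_0)D(U_1,\hat\varepsilon_1)\cdots D(U_k,\hat\varepsilon_k)}, \tag{12}
$$

where $U_j=\mathcal E_j\cup\mathcal I_j$. The proof is given in Appendix A. Since $\Delta$ is multiplicative, it remains to compute $\Delta D(U,\varepsilon)$ for a single set $U$ of vertices.

## 4. Deriving Langreth Rules from Trees

### 4.1 Partition trees

Let $U\subset\mathcal N$ be nonempty. For each $\alpha$, choose a partition of $\mathcal N_\alpha\cap U$ into nonempty *blocks*. Blocks of different sub-functions are regarded as different, even if they contain the same vertices. Form the graph whose nodes are the vertices in $U$ and the blocks, and join each block to the vertices in it. The edges of this graph are the legs at the vertices of $U$.

If this graph is a tree, we call the family of partitions a *partition tree* on $U$. A two-point function is either kept as one block or cut into two. For a diagram of two-point functions, a partition tree is therefore a spanning tree of the subdiagram on $U$.

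A partition tree $\tau$ determines a weight on each block and an order among the blocks.

**Weights.** Let $\varepsilon$ be a weight on $U$. For a vertex $v$ in a block $B$, delete the edge between $v$ and $B$, and let $U_{v,B}$ be the set of vertices still connected to $v$. Put

$$
\varepsilon^B_v=\varepsilon(U_{v,B}). \tag{13}
$$

The sets $U_{v,B}$ with $v\in B$ form a partition of $U$. Hence $\varepsilon^B$ is a weight on $B$, and it is generic if $\varepsilon$ is.

For fixed $v$, the sets $U\setminus U_{v,B}$ with $B\ni v$ are disjoint and cover $U\setminus\{v\}$. Hence $\sum_{B\ni v}\varepsilon_v^B=-\varepsilon(U\setminus\{v\})=\varepsilon_v$, and therefore

$$
\varepsilon\cdot t=\sum_B\varepsilon^B\cdot t_B. \tag{14}
$$

**Heights.** Assign once and for all a real *displacement* $\omega_{v\alpha}$ to every leg of the diagram. We require that no non-trivial combination of the displacements with coefficients $0,\pm1$ vanishes. Distinct powers of two will do. Define heights $x$ on the nodes of $\tau$ by

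$$
x(B)=x(v)+\omega_{v\alpha}\qquad\text{whenever $B$ is a block of $\alpha$ and $v\in B$}. \tag{15}
$$

Since $\tau$ is a tree, these equations have a solution, unique up to a common constant. Distinct nodes have distinct heights, because their difference is a signed sum of the displacements along a path.

Let $W_\alpha(\tau,\varepsilon)$ be the product of the $D(B,\varepsilon^B)$ over the blocks $B$ of $\alpha$, *written from left to right in order of decreasing height*. An empty product is the empty word. We set $W(\tau,\varepsilon)=\bigotimes_\alpha W_\alpha(\tau,\varepsilon)$.

For an ordinary retarded set with top $h$, the weights need not be computed. In a block with at least two vertices, $\varepsilon^B_v$ is positive only for the vertex $v$ nearest to $h$ in the tree. By Eq. (9), *each block is then an ordinary retarded set, whose top is its vertex nearest to $h$*.

### 4.2 The triangle

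Consider $\mathscr A_{ab}\mathscr B_{ac}\mathscr C_{bc}$ with top $a$. Take $\omega_{c\mathscr C}=1$, and take the other displacements so small that they can be neglected. There are three trees.

- If $\mathscr C$ is cut, then $x(b)=x(c)$. The block $\{c\}$ of $\mathscr C$ is higher than its block $\{b\}$, which gives $A^RB^RC^<$.
- If $\mathscr B$ is cut, then $x(c)=x(a)-1$, which gives $A^RB^>C^R$.
- If $\mathscr A$ is cut, then $x(b)=x(a)+1$, which gives $A^<B^RC^A$.

The sum of the three terms is Eq. (7).

### 4.3 A single retarded set

We now show that, for every diagram, every nonempty $U\subset\mathcal N$ and every generic weight $\varepsilon$ on $U$,

$$
\Delta D(U,\varepsilon)=\sum_{\tau\text{ on }U}W(\tau,\varepsilon), \tag{16}
$$

where the sum is over all partition trees on $U$.

The proof is by induction on $|U|$. For one vertex there is one partition tree, and the two sides coincide. Let $|U|\ge2$ and fix the real times. Both sides are then locally constant functions of the generic weight $\varepsilon$. In three steps we show that they agree for one weight and have the same jump at every wall.

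**(i) A weight for which both sides vanish.** Since the times are distinct, there is a generic $\varepsilon$ with $\varepsilon\cdot t<0$. The left-hand side vanishes by Eq. (10). By Eq. (14), every partition tree has a block with $\varepsilon^B\cdot t_B<0$, so every term on the right vanishes too.

**(ii) The jump of the right-hand side.** Let $S$, $T$, $\varepsilon^0$ and $\varepsilon^\pm$ be as in Eq. (11). Call a block *mixed* if it meets both $S$ and $T$.

A factor $D(B,\varepsilon^B)$ can jump only if $\varepsilon^B(C)$ vanishes at $\varepsilon^0$ for some nonempty proper subset $C$ of $B$. This requires $\bigcup_{v\in C}U_{v,B}$ to be $S$ or $T$. In that case $C$ is $B\cap S$ or $B\cap T$. Moreover $B$ is the only mixed block, since every other block lies within a single set $U_{v,B}$.

Conversely, suppose that $B$ is the only mixed block. The vertices of a set $U_{v,B}$ are connected through unmixed blocks, so each such set lies in $S$ or in $T$. Hence $\varepsilon^B(B\cap S)=\varepsilon(S)$, and $\varepsilon^B$ crosses exactly one wall.

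We thus need only the trees with exactly one mixed block $B$. Splitting that block into $B'=B\cap S$ and $B''=B\cap T$ gives a partition tree $\sigma$ on $S$ and a partition tree $\rho$ on $T$. In the other direction, take any such $\sigma$ and $\rho$, and any blocks $B'$ of $\sigma$ and $B''$ of $\rho$ that belong to the same sub-function. Merging $B'$ and $B''$ gives a partition tree on $U$ with exactly one mixed block. These trees are therefore in bijection with the quadruples $(\sigma,\rho,B',B'')$.

At $\varepsilon^0$, the weights (13) computed in the merged tree equal those computed in $\sigma$ and $\rho$. The reason is that the corresponding vertex sets differ by nothing, by all of $S$ or by all of $T$, and $\varepsilon^0(S)=\varepsilon^0(T)=0$. We write $D(C)$ for the factor of a block $C$ with these weights.

By Eq. (11), the jump of $W(\tau,\varepsilon)$ is obtained by putting the commutator $[D(B'),D(B'')]$ in the place of the factor of $B$. Denote this tensor by $J(\sigma,\rho,B',B'')$. The jump of the right-hand side of Eq. (16) is the sum of $J$ over all quadruples.

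**(iii) The jump of the left-hand side.** By Eq. (11), the multiplicativity of $\Delta$ and the induction hypothesis, this jump is

$$
\sum_{\sigma\text{ on }S}\ \sum_{\rho\text{ on }T}\big[W(\sigma,\varepsilon^0),W(\rho,\varepsilon^0)\big].
$$

Fix $\sigma$ and $\rho$, with heights $x_\sigma$ and $x_\rho$. We evaluate the commutator by sliding one tree past the other. Give the nodes of $\sigma$ the heights $x_\sigma+s$, and leave those of $\rho$ unchanged. In each sub-function, multiply the factors of the blocks of both trees in order of decreasing height. Call the resulting tensor $V(s)$. Then

$$
V(+\infty)=W(\sigma,\varepsilon^0)W(\rho,\varepsilon^0),\qquad V(-\infty)=W(\rho,\varepsilon^0)W(\sigma,\varepsilon^0).
$$

The tensor $V(s)$ changes only when a block $B'$ of $\sigma$ passes a block $B''$ of $\rho$ belonging to the same sub-function. This happens at $s=x_\rho(B'')-x_\sigma(B')$.

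No two such passages coincide. If those of $(B',B'')$ and $(C',C'')$ did, we would have

$$
x_\rho(B'')-x_\rho(C'')=x_\sigma(B')-x_\sigma(C').
$$

The two sides are signed sums of displacements along paths in $\rho$ and $\sigma$, which have no leg in common. Both paths must therefore be empty, so that $B'=C'$ and $B''=C''$.

At a passage, the two blocks are consequently neighbours in their sub-function. As $s$ increases, $D(B'')D(B')$ changes to $D(B')D(B'')$. At that value of $s$ the heights also solve Eq. (15) for the merged tree, so all other factors stand in the order prescribed by that tree. The change of $V$ is thus exactly $J(\sigma,\rho,B',B'')$. Adding the changes gives

$$
\big[W(\sigma,\varepsilon^0),W(\rho,\varepsilon^0)\big]=\sum_{B',B''}J(\sigma,\rho,B',B'').
$$

After summation over $\sigma$ and $\rho$, this is the jump found in step (ii).

Any two generic weights are joined by a path that crosses finitely many walls, one at a time. The difference of the two sides of Eq. (16) is therefore independent of $\varepsilon$, and by step (i) it is zero. ∎

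### 4.4 The general rule

We insert Eq. (16) for each set $U_j$ in Eq. (12) and use Eq. (5). This proves the main result. *For every diagram (4), every division $\mathcal E=\mathcal E_0\sqcup\dots\sqcup\mathcal E_k$ with generic weights $\varepsilon_1,\dots,\varepsilon_k$, and every choice of displacements as in Section 4.1,*

$$
\boxed{\;
\begin{aligned}
&O^{M(\mathcal E_0)D(\mathcal E_1,\varepsilon_1)\cdots D(\mathcal E_k,\varepsilon_k)}\\
&\quad=\sum_{\mathcal I=\mathcal I_0\sqcup\dots\sqcup\mathcal I_k}\ \sum_{\tau_1,\dots,\tau_k}\int dt_{\mathcal I}\,
\prod_{\alpha=1}^m O_\alpha^{M(U_0\cap\mathcal N_\alpha)\,W_\alpha(\tau_1,\hat\varepsilon_1)\cdots W_\alpha(\tau_k,\hat\varepsilon_k)},
\end{aligned}\;} \tag{17}
$$

*where $\tau_j$ runs over the partition trees on $U_j=\mathcal E_j\cup\mathcal I_j$.*

Each term has coefficient $+1$ and contains one composition of each sub-function. No step function stands outside these compositions.

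If the left-hand side is an ordinary multi-retarded composition, as in Eq. (3), only ordinary retarded sets occur on the right. The rule then amounts to the following recipe.

1. Assign each internal vertex to the Matsubara set or to one of the external retarded sets.
2. Within each retarded set, cut the sub-functions into blocks so that a tree remains.
3. Make each block a retarded set, with its top at the vertex nearest to the external top.
4. In each sub-function, write the Matsubara set first. Order blocks of different trees as the external sets are ordered, and blocks of the same tree by decreasing height.

One sums over all choices in steps 1 and 2. Keldysh components such as $O^>$ and $O^<$ are the case in which each $\mathcal E_j$ with $j\ge1$ has one element.

Several known results are special cases. For $m=1$, the only partition tree on $U_j$ has a single block, and Eq. (17) gives back Eq. (3). A disconnected set carries no partition tree, which is the vanishing rule of Ref. [3]. If the uncut blocks already form a tree, this is the only partition tree, and Eq. (16) becomes the factorization of Ref. [6] for tree diagrams.

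## 5. The Length of a Langreth Rule

### 5.1 The number of terms

Let $T(U)$ be the number of partition trees on $U$. The number of terms in Eq. (17) is

$$
L=\sum_{\mathcal I=\mathcal I_0\sqcup\dots\sqcup\mathcal I_k}\ \prod_{j=1}^kT(\mathcal E_j\cup\mathcal I_j). \tag{18}
$$

For two-point functions, $T(U)$ is given by Kirchhoff's determinant. For $m$ functions that all have the same $n$ arguments, it is known from Ref. [15] to be $m\big((m-1)n+1\big)^{n-2}$.

For the double triangle of Ref. [3], Eq. (18) gives $L=13$ for the greater component and $L=10$ for the retarded one. For the vertex structure of that paper it gives $11$ and $6$, which are the lengths of the rules tabulated there.

Langreth rules are not unique. Compositions satisfy relations such as $A^R-A^A=A^>-A^<$, and products with incompatible time orders vanish. One might hope to use these relations, or nested retarded sets, to shorten Eq. (17). We now show that this is impossible.

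### 5.2 The lower bound

A *bracket* with support $C$ is a linear combination of iterated commutators, each containing every label of $C$ once. Its coefficients may be arbitrary functions of the order of the real times $t_C$. A single label counts as an iterated commutator. Retarded sets, advanced sets and the nested retarded sets of Ref. [3] are brackets, and so is $D(C,\varepsilon)$ (Appendix B).

Consider any expression

$$
\sum_{r=1}^{L'}c_r\int dt_{\mathcal I}\prod_\alpha O_\alpha^{M(\mathcal M_r\cap\mathcal N_\alpha)\,P_{r\alpha}}. \tag{19}
$$

Here the $c_r$ are complex numbers and $\mathcal M_r\cap\mathcal E=\mathcal E_0$. Each $P_{r\alpha}$ is a product of brackets whose supports partition $\mathcal N_\alpha\setminus\mathcal M_r$. The second result is the following. *If the expression (19) equals the left-hand side of Eq. (17) for all choices of the sub-functions, then*

$$
\boxed{\,L'\ge L.\,} \tag{20}
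$$

By the *shape* of a term we mean its Matsubara set together with its partitions into supports. The $L$ terms of Eq. (17) have different shapes, since the sets $U_1,\dots,U_k$ and their trees are recovered from the shape as connected components. We prove that each of these shapes must occur in (19).

Fix one term of Eq. (17). Let $\mathcal M$ be its Matsubara set, and let $\pi_\alpha$ be its partition of $\mathcal N_\alpha\setminus\mathcal M$ into blocks. In three steps we construct a linear test that detects this shape and no other.

**(i) Test functions.** Choose a word $u_B$ on each block $B$. For a word $w$ on $\mathcal N_\alpha\setminus\mathcal M$, put $\lambda_\alpha(w)=1$ if $w|_B=u_B$ for all $B\in\pi_\alpha$, and $\lambda_\alpha(w)=0$ otherwise. Extend $\lambda_\alpha$ linearly. Take the sub-functions

$$
O_\alpha^{M(\mathcal M\cap\mathcal N_\alpha)\,w}=\lambda_\alpha(w)\prod_{v\in\mathcal N_\alpha}g_v(t_v),
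$$

and set their components with any other Matsubara set equal to zero. Only terms with $\mathcal M_r=\mathcal M$ survive. Apart from $c_r$ and a common product of the functions $g_v$, the integrand of such a term is

$$
\Phi_r(t)=\prod_\alpha\lambda_\alpha(P_{r\alpha}).
$$

It depends only on the order of the real times.

Let the $g_v$ be narrow non-negative bumps around any point at which the real times are distinct and larger than $t_0$. The assumed equality then shows that, at this point, $\sum_{r:\,\mathcal M_r=\mathcal M}c_r\Phi_r$ equals the corresponding sum for Eq. (17).

**(ii) An iterated jump.** Join each pair of consecutive labels in each word $u_B$ by a *link*. This replaces every block node of the partition trees by a path through its vertices, so the links form a forest on $\mathcal N\setminus\mathcal M$.

Number the links $\ell=1,\dots,d$. For each $s\in\{\pm1\}^d$ we can therefore choose times $t(s)$ such that

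$$
t_v-t_{v'}=s_\ell\,2^\ell\qquad\text{if link $\ell$ joins $v$ to its successor $v'$}.
$$

The times within one tree are distinct. We place the different trees far apart and later than $t_0$. Define

$$
\Lambda(\Phi)=\sum_{s}s_1\cdots s_d\;\Phi\big(t(s)\big). \tag{21}
$$

Such iterated jumps are familiar from the work of Varchenko and Gelfand on step functions [19].

For the term that we fixed, $\Phi$ is the product over the blocks of the coefficient of $u_B$ in $D(B,\varepsilon^B)$. By Eq. (8), its value at $t(s)$ is $\prod_\ell(\Theta(s_\ell)-\kappa_\ell)$ with constants $\kappa_\ell\in\{0,1\}$. Hence $\Lambda(\Phi)=1$.

**(iii) All other shapes give zero.** Consider a term with Matsubara set $\mathcal M$ and a different shape.

Suppose first that one of its brackets, in the sub-function $\alpha$, has a support $C$ that is not contained in a block of $\pi_\alpha$. Choose a block $B\in\pi_\alpha$ that meets $C$. With the words to the left and right of the bracket held fixed, $\lambda_\alpha$ depends on a word $w$ on $C$ only through $w|_{C\cap B}$ and $w|_{C\setminus B}$. By Eq. (B.1), such a function annihilates every bracket on $C$. Thus $\Phi=0$.

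Otherwise every support lies within a block of its own sub-function. Since the shapes differ, some block $B$ is divided into several supports. Write $u_B=b_1\cdots b_n$, and choose a link $\ell=(b_j,b_{j+1})$ whose ends lie in different supports. There are two cases.

- One of the supports into which $B$ is divided contains labels $b_i$ and $b_{i'}$ with $i\le j<i'$. The labels of a support stand together in every word of a product of brackets. In a word with $\lambda_\alpha\neq0$, the labels $b_i,\dots,b_{i'}$ occur in this order, so they would all belong to that support. This contradicts the choice of $\ell$. Hence $\Phi=0$.
- None of these supports has labels on both sides of $\ell$. Then, for every support of the term, the paths in the forest between its labels avoid $\ell$. Reversing $s_\ell$ changes no time difference within any support. Hence $\Phi(t(s))$ is independent of $s_\ell$, and $\Lambda(\Phi)=0$.

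The terms of Eq. (17) are themselves of the form (19). By steps (ii) and (iii), the test $\Lambda$ gives the value $1$ on that rule. By step (i) it also gives $1$ on (19). By step (iii), the expression (19) must then contain a term of the chosen shape. This proves Eq. (20). ∎

The bound concerns fully expanded rules that hold for arbitrary independent sub-functions. It leaves open savings from equal sub-functions, from equilibrium relations or from collecting common factors. Nor does it apply if sums such as the time-ordered function $A^R+A^<$ are counted as single factors.

## 6. Langreth Rules for the Bethe–Salpeter and Hedin Structures

Both structures below have a single loop. It is enough to give one leg on the loop the displacement $1$ and to make all other displacements negligibly small.

### 6.1 The Bethe–Salpeter structure

Let

$$
\mathscr X_{abcd}=\int_{\gamma'}dz_p\,dz_q\;\mathscr A_{abpq}\mathscr B_{pqcd},\qquad\omega_{p\mathscr A}=1.
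$$

If $p$ and $q$ lie in the same tree, they share a block in exactly one of the two sub-functions. If they share a block of $\mathscr A$, the block of $q$ precedes that of $p$ in $\mathscr B$. If they share a block of $\mathscr B$, the block of $p$ precedes that of $q$ in $\mathscr A$.

The fully retarded composition has ten terms:

$$
\begin{aligned}
X^{R(a,bcd)}=\int\Big\{&A^{R(a,bpq)}\big(B^{R(q,cd)\,p}+B^{R(q,c)R(p,d)}+B^{R(q,d)R(p,c)}+B^{q\,R(p,cd)}\big)\\
&+\big(A^{R(a,bp)\,q}+A^{R(a,p)R(q,b)}\big)B^{R(p,qcd)}\\
&+\big(A^{p\,R(a,bq)}+A^{R(p,b)R(a,q)}\big)B^{R(q,pcd)}\\
&+A^{M(p)R(a,bq)}B^{M(p)R(q,cd)}+A^{M(q)R(a,bp)}B^{M(q)R(p,cd)}\Big\}.
\end{aligned} \tag{22}
$$

The trees and their heights do not depend on the weight. The same ten terms, with each retarded set replaced by $D(B,\varepsilon^B)$, therefore give every generalized retarded function of $\mathscr X$.

A composition with two retarded sets has seventeen terms:

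$$
\begin{aligned}
X^{R(a,b)R(c,d)}=\int\Big\{&A^{R(a,bpq)}B^{qp\,R(c,d)}+A^{R(a,b)\,pq}B^{R(c,dpq)}\\
&+\big(A^{R(a,bp)\,q}+A^{R(a,p)R(q,b)}\big)B^{R(p,q)R(c,d)}\\
&+\big(A^{p\,R(a,bq)}+A^{R(p,b)R(a,q)}\big)B^{R(q,p)R(c,d)}\\
&+A^{R(a,b)R(p,q)}\big(B^{q\,R(c,dp)}+B^{R(q,d)R(c,p)}\big)\\
&+A^{R(a,b)R(q,p)}\big(B^{R(c,dq)\,p}+B^{R(c,q)R(p,d)}\big)\\
&+A^{R(a,bp)\,q}B^{p\,R(c,dq)}+A^{R(a,bq)\,p}B^{q\,R(c,dp)}\\
&+A^{M(p)R(a,bq)}B^{M(p)\,q\,R(c,d)}+A^{M(p)R(a,b)\,q}B^{M(p)R(c,dq)}\\
&+A^{M(q)R(a,bp)}B^{M(q)\,p\,R(c,d)}+A^{M(q)R(a,b)\,p}B^{M(q)R(c,dp)}\\
&+A^{M(pq)R(a,b)}B^{M(pq)R(c,d)}\Big\}.
\end{aligned} \tag{23}
$$

### 6.2 The Hedin equation for the vertex

The integral term of the vertex equation [20] has the form

$$
\mathscr Y_{abc}=\int_{\gamma'}dz_p\,dz_q\,dz_r\,dz_s\;\mathscr K_{abpq}\mathscr F_{pr}\mathscr G_{sq}\mathscr C_{rsc}.
$$

Here $\mathscr K$ is the kernel, $\mathscr F$ and $\mathscr G$ are Green's functions, and $\mathscr C$ is the vertex. We treat the regular parts. Time-local parts give diagrams with fewer vertices once their delta functions have been used.

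With $\omega_{p\mathscr K}=1$, the fully retarded composition has fourteen terms:

$$
\begin{aligned}
Y^{R(a,bc)}=\int\Big\{&K^{R(a,bpq)}\big(F^<G^AC^{R(s,rc)}+F^RG^<C^{R(r,sc)}\big)\\
&+K^{R(a,bpq)}F^RG^A\big(C^{R(s,c)\,r}+C^{s\,R(r,c)}\big)\\
&+\big(K^{R(a,bp)\,q}+K^{R(a,p)R(q,b)}\big)F^RG^RC^{R(r,sc)}\\
&+\big(K^{p\,R(a,bq)}+K^{R(p,b)R(a,q)}\big)F^AG^AC^{R(s,rc)}\\
&+K^{M(q)R(a,bp)}F^R\big(G^\rceil C^{R(r,sc)}+G^MC^{M(s)R(r,c)}\big)\\
&+K^{M(p)R(a,bq)}G^A\big(F^\lceil C^{R(s,rc)}+F^MC^{M(r)R(s,c)}\big)\\
&+K^{R(a,bpq)}\big(F^RG^\lceil C^{M(s)R(r,c)}+F^\rceil G^AC^{M(r)R(s,c)}\big)\Big\}.
\end{aligned} \tag{24}
$$

The first four lines come from cutting the loop in $\mathscr F$, $\mathscr G$, $\mathscr C$ or $\mathscr K$. In the last three, the loop is opened by placing vertices on the Matsubara branch. By Eq. (20), none of the rules (22)–(24) can be shortened.

## 7. Conclusions

We have given one formula for the Langreth rules of all diagrams built from many-particle functions, on both the Keldysh contour and the extended contour. Its terms are found by cutting the sub-functions until only trees remain, and the order of the pieces is read off from one fixed choice of displacements. No commutators have to be expanded and no cancellations have to be identified.

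Every way of cutting that appears in the formula must also appear in any other rule written in retarded compositions. The least possible length of a Langreth rule is therefore exactly the number (18).

## Appendix A. Insertion of Internal Arguments

Let $\varepsilon$ be a generic weight on $E$, and let $c(e_1\cdots e_n)$ be the coefficient of the word $e_1\cdots e_n$ in $D(E,\varepsilon)$. We show that

$$
\sum_{e_1\cdots e_n}c(e_1\cdots e_n)\sum_{J=J_1\sqcup\dots\sqcup J_n}R(e_1,J_1)\cdots R(e_n,J_n)=D(E\cup J,\hat\varepsilon). \tag{A.1}
$$

This is the arrow operation of Refs. [6, 18] in the present notation. Equation (12) follows by expanding its left-hand side in words, applying Eq. (3) with all $\mathcal H_j$ empty, and using Eq. (A.1) for each $\mathcal E_j$.

To prove Eq. (A.1), we compare the coefficients of a word $u_0e_1u_1\cdots e_nu_n$, where the $u_j$ are possibly empty words of internal labels. For two neighbouring labels, let $\theta$ be the step function stating that the left one has the later time. By Eqs. (8) and (9), a link inside $R(e_j,J_j)$ contributes $\theta-1$ to the left of $e_j$ and $\theta$ to the right of $e_j$.

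On the left-hand side, the labels of $u_0$ must belong to $J_1$ and those of $u_n$ to $J_n$. Their links contribute $\theta-1$ and $\theta$ respectively, as they do on the right-hand side.

For $1\le j<n$, let $\theta_0,\dots,\theta_p$ belong to the successive links of $e_ju_je_{j+1}$. On the left-hand side, one of these links separates $R(e_j,J_j)$ from $R(e_{j+1},J_{j+1})$ and contributes no factor. Its position is summed over, independently for each $j$, and the sum telescopes:

$$
\sum_{i=0}^p\ \prod_{l<i}\theta_l\prod_{l>i}(\theta_l-1)=\prod_{l=0}^p\theta_l-\prod_{l=0}^p(\theta_l-1). \tag{A.2}
$$

The first product on the right vanishes unless $t_{e_j}>t_{e_{j+1}}$, and the second vanishes unless $t_{e_j}<t_{e_{j+1}}$.

If $\varepsilon_{e_1}+\dots+\varepsilon_{e_j}>0$, the coefficient $c$ supplies the factor $\Theta_{e_je_{j+1}}$, which leaves $\prod_l\theta_l$. If the partial sum is negative, it supplies $-\Theta_{e_{j+1}e_j}$, which leaves $\prod_l(\theta_l-1)$. In both cases these are the factors of $D(E\cup J,\hat\varepsilon)$, by the signs of $\hat\varepsilon$ listed in Section 3.2. This proves Eq. (A.1).

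## Appendix B. Two Properties of Nested Commutators

First, $D(U,\varepsilon)$ is a bracket. This is clear for one label. For more labels, fix the times and start from a generic weight with $\varepsilon\cdot t<0$, where $D$ vanishes. Move to the desired weight, crossing one wall at a time. By Eq. (11), each crossing adds or subtracts a commutator of two compositions on smaller sets. By induction, the result is a combination of iterated commutators. By Eq. (8), it depends only on the order of the times.

Second, let $C=C'\sqcup C''$ with both parts nonempty, and define the linear map $\delta w=w|_{C'}\otimes w|_{C''}$. Then

$$
\delta Z=0\qquad\text{for every bracket $Z$ with support $C$.} \tag{B.1}
$$

This is the classical orthogonality of Lie elements to shuffles [21]. It suffices to treat an iterated commutator $Z=[Z_1,Z_2]$, for which $\delta Z=[\delta Z_1,\delta Z_2]$. If $Z_1$ or $Z_2$ contains labels of both parts, its image vanishes by induction. Otherwise one of them lies in $C'$ and the other in $C''$. Their images then occupy different tensor factors and commute.
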